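# Convergent particle-hole theory of Fermi-polaron Rabi dynamics at any coupling and temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a mobile spin-1/2 impurity that is driven by a Rabi coupling and has a zero-range interaction with a three-dimensional Fermi sea. Existing calculations of its Rabi oscillations use a mean-field decoupling, a kinetic equation or a single particle-hole pair, with no estimate of the error. We construct the exact dynamics in the thermodynamic limit and prove that the theory with $N$ particle-hole pairs converges to it. The result holds at every scattering length, temperature, detuning, Rabi coupling and time. The error of the Rabi signal is $O(N^{-7/2})$ for a square pulse and falls faster than any power of $N$ for a smooth pulse. It also obeys an explicit bound that can be evaluated from the truncated solution. The many-body $T$-matrix theory is the case $N=1$. The mean-field decoupling formula is shown to be the midpoint of two exact bounds, whose separation falls as $N^{-7}$ when further pairs are included.

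## I. INTRODUCTION

An impurity moving through a Fermi sea is one of the simplest systems in which a quasiparticle forms, and ultracold atoms allow it to be studied in real time [1]. A widely used probe is an rf field that couples a non-interacting state of the impurity to a strongly interacting one. The resulting Rabi oscillations have been used to measure the residue and lifetime of Fermi polarons [2–4]. More recent experiments have reached drives well above the Fermi energy [5] and heavy impurities [6].

Hu and Liu [7] described the driven impurity by a many-body $T$-matrix theory and obtained the Rabi signal from a mean-field decoupling. They proposed to improve it by inserting states with one or more particle-hole pairs. Mulkerin, Levinsen and Parish [8] included the one-pair term. Their theory is equivalent to the time-dependent version [9–11] of Chevy's ansatz [12]. Wasak *et al.* [13] used a kinetic equation instead. Equations with arbitrarily many pairs are known for the ground state [14] and for the thermal spectral function of a structureless impurity [15].

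None of these calculations comes with an error bound. This is a practical concern, since the $T$-matrix theory describes the measured damping only qualitatively at intermediate drive [5]. To our knowledge, it has not been shown that adding pairs leads to the exact dynamics. The Rayleigh–Ritz principle does not help, because the Rabi signal is not a ground-state property and the thermal generator is unbounded below. Rigorous results on the dynamics concern regular potentials at high density [16,17], or fixed impurities with bounded couplings [18].

In this work, we solve the convergence problem for the model of Ref. [7], directly at zero range. Let $n_\downarrow(t)$ be the exact spin-down occupation and $n_\downarrow^{(N)}(t)$ its value in the theory with at most $N$ pairs. For a square pulse we prove

$$
\left|n_\downarrow(t)-n_\downarrow^{(N)}(t)\right|\le C\,(1+\varepsilon_Ft)^{16/3}\,N^{-7/2},\tag{1}
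$$

where $C$ is independent of $N$ and $t$. No small parameter is needed. The main step is to write the thermal Fermi sea as a bounded operator multiplying the contact amplitude of the vacuum few-body problem. The stability theorem of Moser and Seiringer [19] bounds that amplitude for any number of particles, and hence limits the rate at which pairs are created.

The paper proceeds as follows. Sec. II sets up the hierarchy and recovers the $T$-matrix theory. Sec. III bounds the contact and the number of pairs. Sec. IV proves convergence and compares the result with the mean-field decoupling. Sec. V gives conclusions, and two appendices contain technical steps.

## II. THE PARTICLE-HOLE HIERARCHY

### A. The model Hamiltonian

As in Ref. [7], we take equal masses and a non-interacting spin-down state. We set $\hbar=2m=k_F=1$, so that $\epsilon_{\mathbf k}=k^2$, and write $\sum_{\mathbf k}=\int d\mathbf k/(2\pi)^3$. With $\mathbf y$ the impurity position and $P_\sigma$ its spin projectors,

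$$
\mathcal H=-\nabla_{\mathbf y}^2+h_s+\sum_{\mathbf k}\epsilon_{\mathbf k}c^\dagger_{\mathbf k}c_{\mathbf k}+gP_\uparrow c^\dagger(\mathbf y)c(\mathbf y),\qquad h_s=\frac\Omega2\sigma_x+\Delta P_\downarrow .\tag{2}
$$

Here $c(\mathbf y)=\sum_{|\mathbf k|<\Lambda}e^{i\mathbf k\cdot\mathbf y}c_{\mathbf k}$. The coupling is related to the scattering length $a_s$ by

$$
\frac1g=\alpha-\sum_{|\mathbf k|<\Lambda}\frac1{2k^2},\qquad \alpha=\frac1{8\pi a_s}\in\mathbb R .\tag{3}
$$

We consider two pulses. For a *square pulse*, $\Omega$ is constant for $t\ge0$. For a *smooth pulse*, $\Omega(t)$ is infinitely differentiable, vanishes for $t\le0$, and is constant after a finite time.

Initially the bath has the Fermi–Dirac distribution $f_{\mathbf k}$ at $T\ge0$, with density $\rho=\sum_{\mathbf k}f_{\mathbf k}$. The impurity is spin-down, with a normalized momentum distribution $F_{\mathbf p}$ whose moments are all finite.

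We represent the bath by the vacuum $|0\rangle$ of particles $a_{\mathbf k}$ and holes $b_{\mathbf k}$, using the standard construction [20]

$$
c_{\mathbf k}=\sqrt{1-f_{\mathbf k}}\,a_{\mathbf k}+\sqrt{f_{\mathbf k}}\,b^\dagger_{\mathbf k}.\tag{4}
$$

This reproduces all thermal averages. Time evolution is generated by

$$
L=H_0+h_s-E_b+gP_\uparrow c^\dagger(\mathbf y)c(\mathbf y),\tag{5}
$$

where $H_0=-\nabla_{\mathbf y}^2+\sum_{\mathbf k}\epsilon_{\mathbf k}a^\dagger_{\mathbf k}a_{\mathbf k}$ and $E_b=\sum_{\mathbf k}\epsilon_{\mathbf k}b^\dagger_{\mathbf k}b_{\mathbf k}$.

The initial vector is $\Psi_{\rm in}=\varphi\otimes|\!\downarrow\rangle\otimes|0\rangle$, with $|\varphi(\mathbf p)|^2=F_{\mathbf p}$. Total momentum is conserved, so different $\mathbf p$ do not interfere, and the momentum-averaged signal is $n_\downarrow(t)=\|P_\downarrow\Psi(t)\|^2$. The state always contains equal numbers of particles and holes. We denote by $\Pi_j$ the projector onto $j$ holes.

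It is useful to separate the field into a singular part and a bounded part:

$$
c(\mathbf y)=a(\mathbf y)+A,\qquad A=\beta_0^\dagger-\gamma .\tag{6}
$$

Here $a(\mathbf y)=\sum_{\mathbf k}e^{i\mathbf k\cdot\mathbf y}a_{\mathbf k}$ and, with $\omega_{\mathbf k}=1+\epsilon_{\mathbf k}$,

$$
\beta_j^\dagger=\sum_{\mathbf k}\omega_{\mathbf k}^{\,j}\sqrt{f_{\mathbf k}}\,e^{i\mathbf k\cdot\mathbf y}b^\dagger_{\mathbf k},\qquad
\gamma=\sum_{\mathbf k}\left(1-\sqrt{1-f_{\mathbf k}}\right)e^{i\mathbf k\cdot\mathbf y}a_{\mathbf k}.
$$

The anticommutation relations and the inequality $1-\sqrt{1-f}\le\sqrt f$ give

$$
\|\beta_j\|=v_j\equiv\Big(\sum_{\mathbf k}\omega_{\mathbf k}^{2j}f_{\mathbf k}\Big)^{1/2},\qquad \|\gamma\|\le v_0=\sqrt\rho,\qquad \|A\|\le\sqrt{2\rho}.\tag{7}
$$

We measure the size of the dressing cloud by $K=\sum_{\mathbf k}\omega_{\mathbf k}b^\dagger_{\mathbf k}b_{\mathbf k}$. This operator bounds both $E_b$ and the number of pairs, and it satisfies $[K,\beta_j^\dagger]=\beta_{j+1}^\dagger$.

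### B. The zero-range limit

We remove the cutoff in the energy functional, following the standard treatment of point interactions [19,21]. For any spin-up vector $\xi$,

$$
g\|P_\uparrow c\Psi\|^2=2\,{\rm Re}\langle\xi,c\Psi\rangle-\frac{\|\xi\|^2}{g}+g\Big\|P_\uparrow c\Psi-\frac\xi g\Big\|^2 .\tag{8}
$$

Let $\nu>0$ and $G_\nu=(H_0+\nu)^{-1}$, and write

$$
\Psi=w-G_\nu a^\dagger(\mathbf y)\xi .\tag{9}
$$

Direct substitution gives

$$
\langle\Psi,(H_0+\nu)\Psi\rangle+2\,{\rm Re}\langle\xi,a\Psi\rangle-\frac{\|\xi\|^2}g
=\langle w,(H_0+\nu)w\rangle+\langle\xi,\mathcal T\xi\rangle ,
$$

where $\mathcal T=-1/g-aG_\nu a^\dagger$.

As $\Lambda\to\infty$, Eq. (3) gives $\mathcal T\to T_{\rm diag}+T_{\rm off}-\alpha$. These operators act on $\xi(\mathbf Q;\mathbf k_2,\dots,\mathbf k_j)$, where $\mathbf Q$ is the momentum of the colliding pair and the $\mathbf k_i$ belong to the other particles:

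$$
T_{\rm diag}=\frac1{8\sqrt2\,\pi}\Big(\nu+\frac{Q^2}2+\sum_ik_i^2\Big)^{1/2},
$$

$$
T_{\rm off}\,\xi=\sum_{l=2}^j\sum_{\mathbf k}\frac{\xi(\mathbf Q-\mathbf k+\mathbf k_l;\ \mathbf k_l\to\mathbf k)}{\nu+(\mathbf Q-\mathbf k)^2+k^2+\sum_ik_i^2}.\tag{10}
$$

The vector in the last term of Eq. (8) equals $P_\uparrow(aw+A\Psi)+\mathcal T\xi$. It stays bounded for smooth $w$ and $\xi$, so that term vanishes as $g\to0$.

What remains, apart from the terms containing $h_s$, $E_b$ and $A$, is the vacuum zero-range energy

$$
h[\Psi]=\langle w,(H_0+\nu)w\rangle-\nu\|\Psi\|^2+\langle\xi,(T_{\rm diag}+T_{\rm off}-\alpha)\xi\rangle .\tag{11}
$$

It is defined for $w$ of finite kinetic energy and $\xi$ with finite $\langle\xi,T_{\rm diag}\xi\rangle$. Neither $h$ nor $\xi$ depends on $\nu$ [19].

The amplitude $\xi$ is the coefficient of the $1/r$ singularity of $\Psi$, and $\|\xi\|^2/4$ is Tan's contact. We write $\xi=B\Psi$. The holes are spectators in Eq. (11), so $h$ and $B$ commute with $K$ and with every $\Pi_j$. Also $B\Pi_0=0$, because a state without holes has no particles.

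The matrix elements of the generator become

$$
\boxed{\ \ell[\Theta,\Psi]=h[\Theta,\Psi]+\langle\Theta,(h_s-E_b)\Psi\rangle+\langle B\Theta,A\Psi\rangle+\langle A\Theta,B\Psi\rangle\ }\tag{12}
$$

on the space $\mathcal D$ of vectors with finite $h$ and finite $\langle K\rangle$. We take Eq. (12) as the definition of the zero-range model in the thermodynamic limit. The Fermi sea couples to the vacuum problem only through the bounded operator $A$.

### C. Truncation and the $T$-matrix theory

The $N$-pair state $\Psi_N(t)\in\Pi_{\le N}\mathcal D$ is defined by $\Psi_N(0)=\Psi_{\rm in}$ and

$$
i\partial_t\langle\Theta,\Psi_N\rangle=\ell[\Theta,\Psi_N]\qquad\text{for all }\Theta\in\Pi_{\le N}\mathcal D .\tag{13}
$$

We set $n^{(N)}_\downarrow=\|P_\downarrow\Psi_N\|^2$. The exact state $\Psi$ is the case $N=\infty$. For finite $N$, Eq. (13) is the variational method of Refs. [9,10] at order $N$.

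For a square pulse, introduce $u(z)=-i\int_0^\infty dt\,e^{izt}\Psi_N(t)$ with ${\rm Im}\,z>0$, and $\mathbf G_0=(z-H_0-h_s+E_b)^{-1}$. Varying the two parts of $\Theta$ in Eq. (9) separately gives

$$
u=\mathbf G_0(\Psi_{\rm in}+c^\dagger\xi),\qquad
\Pi_{\le N}\Big[\frac1g-P_\uparrow c\,\mathbf G_0\,c^\dagger\Big]\xi=P_\uparrow c\,\mathbf G_0\Psi_{\rm in}.\tag{14}
$$

Here $\xi=Bu$ has at most $N$ holes. The divergence in the bracket cancels as it did in $\mathcal T$.

For $N=1$ and initial momentum $\mathbf p$, let $\mathbf G_0(\mathbf p,z)=(z-\epsilon_{\mathbf p}-h_s)^{-1}$. The zero-pair and one-pair amplitudes are

$$
u_0=\mathbf G_0(\mathbf p,z)\Big[|\!\downarrow\rangle+|\!\uparrow\rangle\sum_{\mathbf q}\sqrt{f_{\mathbf q}}\,\xi_{\mathbf q}\Big],
$$

$$
u_{\mathbf{kq}}=\sqrt{1-f_{\mathbf k}}\;\mathbf G_0(\mathbf p+\mathbf q-\mathbf k,\,z+\epsilon_{\mathbf q}-\epsilon_{\mathbf k})|\!\uparrow\rangle\,\xi_{\mathbf q}.
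$$

Equation (14) then gives $\xi_{\mathbf q}=\sqrt{f_{\mathbf q}}\,u_{0\uparrow}/\chi_{11}(\mathbf q)$, with

$$
\chi_{11}(\mathbf q)=\frac1g-\sum_{\mathbf k}(1-f_{\mathbf k})\,G_{0,\uparrow\uparrow}(\mathbf p+\mathbf q-\mathbf k,\,z+\epsilon_{\mathbf q}-\epsilon_{\mathbf k}).
$$

It follows that

$$
u_0=(z-\epsilon_{\mathbf p}-h_s-\Sigma_{11}P_\uparrow)^{-1}|\!\downarrow\rangle,\qquad \Sigma_{11}=\sum_{\mathbf q}\frac{f_{\mathbf q}}{\chi_{11}(\mathbf q)} .\tag{15}
$$

This is the $T$-matrix Green function of Ref. [7]. The spin-down weight of $u_{\mathbf{kq}}$ supplies the additional contribution to the signal retained in Refs. [8,11].

## III. CONTACT AND PAIR NUMBER OF THE DRIVEN POLARON

### A. The contact inequality

We use the following result of Moser and Seiringer (Theorem 1 of Ref. [19], in the laboratory-frame version of its Sec. 2.3).

> There is a constant $\lambda<1$ such that $T_{\rm off}\ge-\lambda T_{\rm diag}$ for every $\nu>0$ and every number of fermions. The form $h$ is closed and bounded below.

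The constant is an explicit supremum that depends on the mass ratio. Its numerical evaluation in Ref. [19] gives $\lambda<1$ for $m_I/m\ge0.36$, which includes equal masses.

Define

$$
\kappa=\frac{1-\lambda}{8\sqrt2\,\pi},\qquad \nu_0=\max\Big\{1,\ \frac{4\max(\alpha,0)^2}{\kappa^2}\Big\}.
$$

Dropping the positive first term of Eq. (11), we obtain

$$
\frac\kappa2\sqrt\nu\,\|B\Psi\|^2\le h[\Psi]+\nu\|\Psi\|^2\qquad(\nu\ge\nu_0).\tag{16}
$$

This holds in each particle-number sector with the same constants, and therefore on all of $\mathcal D$.

In the proofs we also impose an auxiliary cutoff $K\le K_0$ on both vectors in Eq. (13). Then $E_b$ is bounded. By Eqs. (7) and (16), the last two terms of Eq. (12) have arbitrarily small relative form bound with respect to $h$. The KLMN theorem [22] therefore gives a self-adjoint generator, which we again call $L$.

Since $B\Psi_{\rm in}=0$, and since $B\Theta$ is spin-up while $A\Psi_{\rm in}$ is spin-down, we have

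$$
L\Psi_{\rm in}=(-\nabla_{\mathbf y}^2+h_s)\Psi_{\rm in}\in{\rm Ran}\,\Pi_0 .\tag{17}
$$

All estimates below are uniform in $K_0$ and in $N\le\infty$. Appendix A removes the auxiliary cutoff.

### B. Growth of the dressing cloud

Let

$$
e_*=\sum_{\mathbf p}F_{\mathbf p}\epsilon_{\mathbf p}+2\sup_t\|h_s\|+\int_0^\infty\|\dot h_s\|\,dt,\qquad
\nu_1=\max\{\nu_0,\ e_*,\ (8\rho/\kappa)^{2/3}\},
$$

and define

$$
M(t)=\left(\nu_1^{3/4}+v_1\sqrt{27/\kappa}\;t\right)^{4/3}.\tag{18}
$$

**Lemma 1.** *For either pulse,*

$$
\langle K\rangle_t\le M(t),\qquad \|B\Psi_N(t)\|^2\le\frac{12}{\kappa}\sqrt{M(t)} .\tag{19}
$$

*Proof.* Put $Y=\|B\Psi_N\|$. The energy $\ell[\Psi_N,\Psi_N]$ changes at the rate $\langle\dot h_s\rangle$. Equation (12) therefore gives

$$
h[\Psi_N]\le e_*+\langle K\rangle+2\sqrt{2\rho}\,Y .\tag{20}
$$

Apply Eq. (16) with $\nu=\nu_1+\langle K\rangle$, and use

$$
2\sqrt{2\rho}\,Y\le\frac{\kappa\sqrt\nu}4Y^2+\frac{8\rho}{\kappa\sqrt\nu}.
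$$

Both $e_*+\langle K\rangle$ and $8\rho/(\kappa\sqrt\nu)$ are at most $\nu$. Hence $\kappa\sqrt\nu\,Y^2/4\le3\nu$, that is, $Y^2\le12\sqrt\nu/\kappa$.

Only the terms containing $\beta_0$ fail to commute with $K$. Thus

$$
\dot\nu=2\,{\rm Im}\,\ell[K\Psi_N,\Psi_N]=2\,{\rm Im}\langle B\Psi_N,\beta_1^\dagger\Psi_N\rangle\le2v_1\sqrt{12/\kappa}\;\nu^{1/4}.
$$

Integrating from $\nu(0)=\nu_1$ gives $\nu\le M(t)$. ∎

### C. Higher moments

A fast convergence rate requires higher moments of $K$. We obtain them by commuting a weight through the equation of motion, an idea that goes back to Refs. [23,24].

For a vector $u$ in the truncated space and an integer $r\ge0$, define

$$
X_r=\|(K+\Pi_0)^ru\|,\qquad Y_r=\|BK^ru\| .
$$

Both sequences are nondecreasing, because $K\ge1$ outside the zero-pair sector and $B\Pi_0=0$. Also define $\ell_r=\ell[K^{2r}u,u]$ for $r\ge1$, and $\ell_0=\ell[(1-\Pi_0)u,u]$.

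From now on, $C$ denotes constants that may depend on $r$ and on the physical parameters. They do not depend on $N$, $K_0$, $u$, $\nu$, $z$ or $t$.

**Lemma 2.** *For $r\ge0$ and $\nu\ge\nu_0$,*

$$
|{\rm Im}\,\ell_{r+1}|\le C\,Y_rX_{r+1},\tag{21}
$$

$$
\sqrt\nu\,Y_r^2\le C\left(|\ell_r|+\nu X_r^2+X_rX_{r+1}\right).\tag{22}
$$

*Proof.* Iterating $[K,\beta_j^\dagger]=\beta_{j+1}^\dagger$ gives

$$
\beta_j^\dagger K^q=\sum_{i=0}^q(-1)^i\binom qiK^{q-i}\beta^\dagger_{j+i}.
$$

We may therefore move $q$ powers of $K$ onto $Bu$. With Eq. (7), this gives

$$
|\langle Bu,\beta_j^\dagger K^su\rangle|\le C\,Y_qX_{s-q}\qquad(0\le q\le s).\tag{23}
$$

For $r\ge1$, put $u_r=K^ru$. Equation (12) yields

$$
\begin{aligned}
\ell_r={}&h[u_r]+\langle u_r,(h_s-E_b)u_r\rangle-2\,{\rm Re}\langle Bu_r,\gamma u_r\rangle+2\,{\rm Re}\langle Bu,\beta_0^\dagger K^{2r}u\rangle\\
&+\sum_{j=1}^{2r}\binom{2r}j\langle Bu,\beta_j^\dagger K^{2r-j}u\rangle .
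\end{aligned}\tag{24}
$$

The first line is real. In the second line, $s=2r-j\le2r-1$. Choosing $q=\min(s,r-1)$ in Eq. (23) bounds that line by $CY_{r-1}X_r$. This proves Eq. (21).

Next, choose $q=\min(s,r)$ in all terms containing $\beta_j$, and use $E_b\le K$. Equation (24) gives

$$
h[u_r]\le|\ell_r|+CX_r^2+X_rX_{r+1}+CY_rX_r .
$$

For $r=0$, the same inequality follows directly from Eq. (12), with $u_r$ replaced by $(1-\Pi_0)u$. Insert it into Eq. (16) and use $CY_rX_r\le\kappa\sqrt\nu\,Y_r^2/4+C'X_r^2$. This proves Eq. (22). ∎

## IV. DISSIPATIVE RABI DYNAMICS

### A. Error of the $N$-pair theory

**Theorem 1.** *Take any $1/a_s\in\mathbb R$, $T\ge0$ and $\Delta$, and either pulse. For every $N\le\infty$, Eq. (13) has a unique solution that is bounded in $\mathcal D$ on finite time intervals. It has unit norm and obeys Eq. (19). For finite $N\ge1$,*

$$
\left|n_\downarrow-n_\downarrow^{(N)}\right|^2\le\|\Psi(t)-\Psi_N(t)\|^2\le\sqrt{\frac{48\rho}\kappa}\int_0^td\tau\,M(\tau)^{1/4}\,\|\Pi_N\Psi_N(\tau)\| .\tag{25}
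$$

*The right-hand side tends to zero as $N\to\infty$.*

*Proof.* Existence and uniqueness are proved in Appendix A. The first inequality holds because, for unit vectors, the expectation values of a projector differ by at most $(1-|\langle\Psi,\Psi_N\rangle|^2)^{1/2}\le\|\Psi-\Psi_N\|$.

For the second, impose the same cutoff $K_0$ on $\Psi$ and $\Psi_N$. Equation (13) gives

$$
\frac d{dt}\langle\Psi,\Psi_N\rangle=i\ell[\Psi,\Psi_N]-i\ell[\Pi_{\le N}\Psi,\Psi_N]=i\ell[\Pi_{>N}\Psi,\Psi_N].
$$

Only the term of Eq. (12) that creates a hole connects these two vectors. The derivative is therefore $i\langle B\Pi_{N+1}\Psi,\beta_0^\dagger\Pi_N\Psi_N\rangle$. Since $\|\Psi-\Psi_N\|^2=2-2\,{\rm Re}\langle\Psi,\Psi_N\rangle$, we find

$$
\|\Psi(t)-\Psi_N(t)\|^2\le2\sqrt\rho\int_0^td\tau\,\|B\Pi_{N+1}\Psi\|\,\|\Pi_N\Psi_N\| .\tag{26}
$$

Lemma 1 bounds the first factor. Letting $K_0\to\infty$ gives Eq. (25). Finally, $\|\Pi_N\Psi_N\|^2\le\langle K\rangle/N\le M/N$. ∎

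Equation (25) is an *a posteriori* estimate, of the kind used in variational quantum dynamics [25]. The only dynamical input it needs is the weight of the highest sector retained in the calculation.

### B. Rate of convergence

**Theorem 2.** *For a square pulse,*

$$
\|\Psi(t)-\Psi_N(t)\|\le C\,(1+t)^{16/3}N^{-7/2}.\tag{27}
$$

*For a smooth pulse and any integer $r\ge1$, $\|\Psi(t)-\Psi_N(t)\|\le C_r\,e^{t}N^{-r}$.*

*Proof.* We treat the square pulse here and the smooth pulse in Appendix B.

Let $z=x+i\eta$ with $0<\eta\le1$, and define

$$
R(z)=(z-L)^{-1},\qquad \Phi=(L+i)\Psi_{\rm in},\qquad u=R(z)\Phi .
$$

By Eq. (17), $\Phi$ contains no pairs, and its norm is independent of $N$ and $K_0$. The source $\Phi$ therefore drops out of every $\ell_r$. We obtain $\ell_r=z\|K^ru\|^2$ for $r\ge1$, and $\ell_0=z\|(1-\Pi_0)u\|^2$.

Equation (21) now gives $\eta\|K^{r+1}u\|^2\le CY_rX_{r+1}$. Since $X_{r+1}^2\le\|K^{r+1}u\|^2+X_0^2$, it follows that

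$$
X_{r+1}\le X_0+C\,Y_r/\eta .\tag{28}
$$

In Eq. (22), choose $\nu=\nu_0+|z|+X_{r+1}/X_r$. This gives

$$
Y_r\le C\left[(1+|x|)^{1/4}X_r+X_{r+1}^{1/4}X_r^{3/4}\right].\tag{29}
$$

Insert Eq. (29) into Eq. (28), and use Young's inequality in the form

$$
C\eta^{-1}X_{r+1}^{1/4}X_r^{3/4}\le\tfrac12X_{r+1}+C'\eta^{-4/3}X_r .
$$

The result is

$$
X_{r+1}\le C\,\Gamma X_r,\qquad Y_r\le C\,\eta\Gamma X_r,\qquad \Gamma=\eta^{-4/3}(1+|x|)^{1/4}.\tag{30}
$$

Each power of $K$ thus costs one quarter of a power of frequency.

We gain one full power of frequency from the identity $u=(z+i)R(z)\Psi_{\rm in}-\Psi_{\rm in}$. Because $K\Psi_{\rm in}=0$ and $|z+i|\ge(1+|x|)/\sqrt2$, four steps of Eq. (30) give

$$
\|K^4R(z)\Psi_{\rm in}\|\le C\eta^{-16/3}\|u\|,\qquad \|BK^3R(z)\Psi_{\rm in}\|\le C\eta^{-13/3}\|u\| .
$$

The spectral theorem gives $\int dx\,\|u\|^2=\pi\|\Phi\|^2/\eta$. Plancherel's theorem then yields, for every $N\le\infty$,

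$$
\int_0^\infty d\tau\,e^{-2\eta\tau}\|K^4\Psi_N\|^2\le C\eta^{-35/3},\qquad
\int_0^\infty d\tau\,e^{-2\eta\tau}\|BK^3\Psi_N\|^2\le C\eta^{-29/3}.\tag{31}
$$

In Eq. (26) we use

$$
\|B\Pi_{N+1}\Psi\|\le N^{-3}\|BK^3\Psi\|,\qquad \|\Pi_N\Psi_N\|\le N^{-4}\|K^4\Psi_N\| .
$$

The Cauchy–Schwarz inequality and Eq. (31), with $\eta=1/(1+t)$, give

$$
\|\Psi-\Psi_N\|^2\le C(1+t)^{32/3}N^{-7}.
$$

The bound is uniform in $K_0$, so Eq. (27) follows. ∎

Together with the first inequality in Eq. (25), this proves Eq. (1). To reach accuracy $\delta$ up to time $t$, it suffices to keep $O[(1+t)^{32/21}\delta^{-2/7}]$ pairs.

### C. Comparison with the mean-field decoupling

Let $W_\sigma^{(N)}(t)=\|P_\sigma\Pi_{\le N}\Psi(t)\|^2$ be the exact probability of finding spin $\sigma$ together with at most $N$ pairs.

**Corollary.** *For every $N\ge0$,*

$$
W_\downarrow^{(N)}(t)\le n_\downarrow(t)\le1-W_\uparrow^{(N)}(t).\tag{32}
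$$

*For a square pulse and $N\ge1$, the two bounds differ by at most $C(1+t)^{32/3}N^{-7}$.*

*Proof.* The omitted sectors contribute nonnegative weight to each spin state. The difference between the bounds is $\|\Pi_{>N}\Psi\|^2$. This is at most $\|\Psi-\Psi_N\|^2$, because $\Pi_{>N}\Psi_N=0$. ∎

The zero-pair amplitudes are the thermal Green functions $\mathcal S_{\sigma\downarrow}(\mathbf p,t)=\langle d_{\mathbf p\sigma}(t)d^\dagger_{\mathbf p\downarrow}\rangle$, where $d^\dagger_{\mathbf p\sigma}$ creates the impurity. For $N=0$, Eq. (32) reads

$$
\sum_{\mathbf p}F_{\mathbf p}|\mathcal S_{\downarrow\downarrow}|^2\le n_\downarrow\le1-\sum_{\mathbf p}F_{\mathbf p}|\mathcal S_{\uparrow\downarrow}|^2 .\tag{33}
$$

The left-hand side is the first decoupling formula of Ref. [7]. The improved formula that Ref. [7] compares with experiment is

$$
\frac12+\frac12\sum_{\mathbf p}F_{\mathbf p}\left(|\mathcal S_{\downarrow\downarrow}|^2-|\mathcal S_{\uparrow\downarrow}|^2\right),
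$$

which is exactly the midpoint of Eq. (33). When exact Green functions are used, its error is therefore at most half the probability of having created a pair.

This also explains its long-time behavior. If the Green functions decay, the formula tends to $1/2$ at every detuning, because the interval widens to $[0,1]$. The midpoints of Eq. (32) complete the expansion proposed in Ref. [7], and they converge at least as fast as $N^{-7}$.

As an illustration, consider the usual two-level picture of a weak resonant drive at $T=0$, with polaron residue $\mathcal Z$. After a $\pi$ pulse one has $n_\downarrow=0$, $\mathcal S_{\downarrow\downarrow}=0$ and $|\mathcal S_{\uparrow\downarrow}|^2=\mathcal Z$. The decoupling formula gives $(1-\mathcal Z)/2$, which is the largest error that Eq. (33) allows.

## V. CONCLUSIONS AND OUTLOOKS

We have constructed the exact Rabi dynamics of a mobile zero-range impurity in a Fermi sea and shown that the particle-hole hierarchy converges to it. The result covers the unitary limit, nonzero temperature and intermediate drive, where no perturbative expansion is available. The $T$-matrix theory and the mean-field decoupling are the lowest orders of two convergent sequences.

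The proofs use equal masses only through Eq. (16). They therefore apply, with different constants, to every mass ratio $m_I/m\ge0.36$. They also apply to an impurity with any finite number of internal levels, provided that it starts in a non-interacting one.

The result has three limitations.

1. The constants are conservative. The prefactor in Eq. (25) exceeds five, and we do not claim that the bound certifies the one-pair theory over several Rabi periods.
2. The estimates grow with time, so they do not determine the steady-state magnetization.
3. The zero-range model is defined by the limit of the energy functional, Eq. (12). We have not estimated corrections from a finite interaction range or a finite impurity concentration.

A natural next step is to solve Eq. (14) for $N=2$. This would show how much of the discrepancy at intermediate drive [5] is due to the second pair.

## APPENDIX A: EXISTENCE AND UNIQUENESS

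Fix $N\le\infty$. Equip $V=\Pi_{\le N}\mathcal D$ with the squared norm $h[\Psi]+(\nu_0+1)\|\Psi\|^2+\langle K\rangle$. This is a Hilbert space, and $\ell$ is bounded on it by Eqs. (7) and (16). A solution of Eq. (13) that is locally bounded in $V$ therefore has a time derivative that is locally bounded in the dual space $V^*$.

The Lions–Magenes lemma [26] states that if $\Psi\in L^2(V)$ and $\partial_t\Psi\in L^2(V^*)$ on a time interval, then $\Psi$ is norm-continuous and $d\|\Psi\|^2/dt=2\,{\rm Re}\langle\Psi,\partial_t\Psi\rangle$. Here the right-hand side is $2\,{\rm Im}\,\ell[\Psi,\Psi]=0$. Every solution thus conserves its norm. Applying this to the difference of two solutions proves uniqueness.

For existence, Eqs. (19) and (20) bound the solutions with cutoff $K_0$ in $V$, uniformly on finite time intervals. A subsequence converges in the weak-* sense as $K_0\to\infty$.

Take $\Theta\in V$ supported where $K$ is bounded. Equation (13) holds for this $\Theta$ once $K_0$ is large, and the functions $\langle\Theta,\Psi_N(t)\rangle$ are uniformly Lipschitz on finite intervals. We can therefore pass to the limit at each $t$. Such $\Theta$ are dense in $V$, so the limit solves Eq. (13).

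The limit has unit norm, so weak convergence at each $t$ implies norm convergence. By uniqueness, the whole family converges. Equation (19) survives by weak lower semicontinuity, and Eqs. (25) and (27) survive by norm convergence.

## APPENDIX B: SMOOTH PULSES

We work with the cutoff $K_0$. For $t\le0$ the impurity evolves freely in the spin-down state, so its wave function is smooth in time and contains no pairs.

The drive is a smooth bounded perturbation. Applying Duhamel's formula to difference quotients shows that all derivatives $\Psi^{(l)}=\partial_t^l\Psi_N$ exist and satisfy

$$
i\partial_t\Psi^{(l)}=L(t)\Psi^{(l)}+J_l,\qquad J_l=\sum_{j<l}\binom lj\,(\partial_t^{\,l-j}h_s)\Psi^{(j)} .\tag{B1}
$$

We have $K\Psi^{(l)}(0)=0$. Since $d\|\Psi^{(l)}\|/dt\le\|J_l\|$, we also have $\|\Psi^{(l)}(t)\|\le C(1+t)^l$, uniformly in $N$ and $K_0$.

Let $X_{r,l}$ and $Y_{r,l}$ be the norms in $L^2(e^{-2t}dt)$, over $t>0$, of $X_r$ and $Y_r$ evaluated at $u=\Psi^{(l)}$. They are finite because $K\le K_0$. Put $S_{r,l}=\sum_{j\le l}X_{r,j}$.

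For $r\ge1$, Eq. (B1) gives

$$
\ell_r=i\langle K^ru,K^r\partial_tu\rangle-\langle K^ru,K^rJ_l\rangle .\tag{B2}
$$

The same identity holds for $r=0$, with $K^r$ replaced by $1-\Pi_0$.

The imaginary part of the first term is $\frac12d\|K^ru\|^2/dt$. Take the imaginary part of Eq. (B2) at order $r+1$, multiply by $e^{-2t}$ and integrate by parts. The boundary terms vanish. Using Eq. (21) and the fact that $h_s$ commutes with $K$, we obtain

$$
X_{r+1,l}\le X_{0,l}+CY_{r,l}+C\sum_{j<l}X_{r+1,j}.\tag{B3}
$$

Integrating Eq. (22) with $\nu=\nu_0$, and using Eq. (B2), gives

$$
Y_{r,l}^2\le CX_{r,l}\left(S_{r,l+1}+X_{r+1,l}\right).\tag{B4}
$$

Insert Eq. (B4) into Eq. (B3) and absorb $X_{r+1,l}/2$ on the left:

$$
X_{r+1,l}\le CS_{r,l+1}+C\sum_{j<l}X_{r+1,j}.
$$

Induction on $l$ gives $S_{r+1,l}\le CS_{r,l+1}$. Hence $S_{r,l}\le CS_{0,l+r}$, which is bounded uniformly in $N$ and $K_0$. By Eq. (B4), so is $Y_{r,0}$.

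Equation (26) and the Cauchy–Schwarz inequality now give $\|\Psi(t)-\Psi_N(t)\|^2\le C_re^{2t}N^{-2r}$. Letting $K_0\to\infty$ completes the proof of Theorem 2. ∎
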